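# Closed-form amplitudes for direct photon pairs to $\mathcal O(\alpha_s^2)$ in TeV scale gravity models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the $\mathcal O(\alpha_s)$ cross-section formula for direct photon pairs in the ADD and RS models to $\mathcal O(\alpha_s^2)$, keeping the photon angles and the interference with the Standard Model (SM). The new ingredients are the one-loop amplitudes for graviton exchange between a photon pair and three partons. We obtain them in closed form, with full colour and spin dependence, as quartic polynomials in one cross ratio. We prove that their rational terms are fixed by collinear factorisation, energy-momentum conservation and the trace anomaly. The results are analytic, and no numerical distributions are presented.

## 1 Introduction

Extra dimensions offer a geometric explanation for the gap between the electroweak and Planck scales. The ADD model uses large flat dimensions and the RS model a single warped one [1]. In both, Kaluza–Klein gravitons couple through $-\frac\kappa2h_{\mu\nu}T^{\mu\nu}$. Their exchange produces photon pairs of mass $Q$ with amplitude

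$$M=-\tfrac12\kappa^2\mathcal D(Q^2)\,\langle\gamma\gamma|T_{\mu\nu}|0\rangle\langle\text{partons}|T^{\mu\nu}|0\rangle. \tag{1}$$

The models differ only in the summed propagator $\mathcal D$, which we leave arbitrary.

Kumar, Mathews, Ravindran and Tripathi computed the $\mathcal O(\alpha_s)$ corrections to the photon distributions [2]. These were later matched to parton showers [3]. The two-parton form factors of $T^{\mu\nu}$ are known to three loops [4]. The graviton contribution integrated over decay angles is known at NNLO, with threshold resummation [5]. The SM background has reached NNLO and N$^3$LO [6].

Photon cuts and the interference require the spin state of the graviton. At $\mathcal O(\alpha_s^2)$ one therefore needs polarised one-loop amplitudes with three partons. Graviton plus jet production is known at NLO [7], and the analytic one- and two-loop results of [8,9] are summed over spins. The closest work is that of Greiner et al. [10], who evaluated photon pair plus jet production numerically and neglected the interference. Closed forms exist in $\mathcal N=4$ Yang–Mills theory [11] and for the rational amplitudes of an on-shell massless graviton [12]. We know of none for QCD with an off-shell graviton, nor of a differential $\mathcal O(\alpha_s^2)$ treatment with interference.

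The present paper supplies these amplitudes and the resulting cross-section formula. Three kinds of matrix element enter:

- virtual corrections with two partons, up to two loops;
- tree-level emission, with three or four partons;
- real-virtual corrections, with three partons at one loop.

We follow the strategy of Bern, Dixon, Dunbar and Kosower [13], taking logarithms from cuts and rational terms from collinear limits. We add conditions from conservation and the trace anomaly, and prove that the answer is then unique. As in [2], quarks are massless, photons are isolated with a smooth cone [14], and the graviton amplitude is of order $\kappa^2e^0$.

Section 2 states and derives the amplitudes. Section 3 assembles the cross section and compares with spin-summed results. Section 4 concludes.

## 2 Outline of computation

### 2.1 Leading order processes

All momenta are outgoing, and $s_{ij}=\langle ij\rangle[ji]$. The partons have total momentum $q$, with $q^2=Q^2$. Only photons of opposite helicity, $a^-$ and $b^+$, couple to the graviton. Their tensor in (1) is $-\frac12n_\mu n_\nu$, where

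$$n^\mu=\langle a|\gamma^\mu|b],\qquad n^2=n\cdot q=0 .$$

We write $M=\frac12\kappa^2\mathcal D\,\mathcal C F$. For two partons the colour factor $\mathcal C$ is a Kronecker delta. For three it is $g_sT^{c_3}$ or $g_s\,{\rm tr}([T^{c_1},T^{c_2}]T^{c_3})$, with ${\rm tr}\,T^cT^d=\delta^{cd}$. The Born amplitudes are

$$F^{(0)}(1_g^-,2_g^+)=\frac{[ab]^2\langle a1\rangle^4}{\langle12\rangle\langle21\rangle},\qquad F^{(0)}(1_q^-,2_{\bar q}^+)=\frac{[ab]^2\langle a1\rangle^3\langle a2\rangle}{\langle12\rangle\langle21\rangle}. \tag{2}$$

For a quark of charge $e_q$, the ratio to the SM amplitude is

$$\omega=\frac{M^{(0)}}{M^{(0)}_{SM}}=-\frac{\kappa^2\mathcal D}{4e_q^2}\,\frac{\langle1|ab|2\rangle\langle1|ba|2\rangle}{\langle12\rangle^2}. \tag{3}$$

These reproduce the Born terms of [2] in four dimensions.

### 2.2 Virtual process

We use the 't Hooft–Veltman scheme in $4-2\epsilon$ dimensions. The unrenormalised one-loop amplitudes are written as

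$$F=F^{(0)}(1+a_sc_\epsilon\,\rho),\qquad a_s=\frac{g_s^2}{16\pi^2},\qquad c_\epsilon=(4\pi)^\epsilon\frac{\Gamma(1+\epsilon)\Gamma^2(1-\epsilon)}{\Gamma(1-2\epsilon)}.$$

For both two and three partons, with $N$ colours and $n_f$ flavours, we decompose

$$\begin{aligned}\rho_g&=N\big(G-\tfrac13\big)+(n_f-N)(\chi-S),\\ \rho_q&=N(G-1)+(n_f-N)f-\big(N+\tfrac1N\big)R .\end{aligned} \tag{4}$$

Let $E(s)=\epsilon^{-2}(\mu^2/(-s))^\epsilon$, $I(s)=1/\epsilon+2-\ln(-s/\mu^2)$ and $I=I(Q^2)$. The two-parton results of [2] correspond to $f_2=0$ and

$$\chi_2=I+1,\quad S_2=\tfrac13I+\tfrac7{18},\quad G_2=-2E(Q^2)-3\chi_2,\quad R_2=-E(Q^2)-\tfrac32I-2. \tag{5}$$

The two-loop terms are given in [4].

Gluons of equal helicity couple first at one loop [15]:

$$F(1_g^+,2_g^+)=a_s\,\frac{N-n_f}{3}\,\langle a|1|b]^2\,\frac{[12]}{\langle12\rangle}. \tag{6}$$

Lorentz invariance fixes this form. The coefficient is confirmed in section 2.4.4.

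### 2.3 Real emission process

Adding a gluon $3^+$ multiplies (2) by $\langle21\rangle/(\langle23\rangle\langle31\rangle)$. This is the known maximally helicity violating (MHV) form factor [11]. The SM amplitude acquires the same factor, so (3) holds for three partons as well.

The other non-zero trees follow by relabelling and parity. The amplitude for three gluons of equal helicity vanishes at tree level, so its loop correction does not enter at this order.

For four partons we choose the gauge $n\cdot A=0$. Then

$$n_\mu n_\nu T^{\mu\nu}=-(n\cdot\partial A^c_\rho)(n\cdot\partial A^{c\rho})+i\bar\psi\,(n\cdot\gamma)\,(n\cdot\partial)\psi$$

is exactly bilinear in the fields. Every tree is therefore a finite sum over divisions of the partons into two non-empty sets $\alpha,\bar\alpha$:

$$n_\mu n_\nu\langle T^{\mu\nu}\rangle=\sum_\alpha\Big[-(n\cdot P_\alpha)^2J^c(\alpha)\cdot J^c(\bar\alpha)+(n\cdot P_\alpha)\,\bar\Psi(\alpha)(n\cdot\gamma)\Psi(\bar\alpha)\Big]. \tag{7}$$

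Here $P_\alpha$ is the momentum of $\alpha$. The objects $J,\Psi,\bar\Psi$ are the ordinary QCD Berends–Giele currents [16] in this gauge, with the usual fermion signs.

### 2.4 Real-virtual process

We consider $(1_g^-,2_g^+,3_g^+)$ and $(1_q^-,2_{\bar q}^+,3_g^+)$. Define

$$x_1=\frac{s_{23}}{Q^2},\quad x_2=\frac{s_{13}}{Q^2},\quad x_3=\frac{s_{12}}{Q^2},\qquad u=\frac{\langle a2\rangle\langle13\rangle}{\langle a1\rangle\langle23\rangle},\quad v=1-u,$$

$$U=ux_1,\quad V=vx_1,\quad \sigma=1-x_3,\quad \tau=1-x_2,\quad B=x_2+U=\sigma-V .$$

Since $[b|\propto\langle a|q$, each amplitude is a quartic in the spinor of $a$. Hence $\rho_g$ and $u\rho_q$ are polynomials in $u$ of degree at most four, with coefficients that depend only on the $s_{ij}$. The exchange $2\leftrightarrow3$ means $u\leftrightarrow v$ and $x_2\leftrightarrow x_3$, and it sends $B\to1-B$.

The functions needed are

$$L(x,y)={\rm Li}_2(1-x)+{\rm Li}_2(1-y)+\ln x\ln y-\frac{\pi^2}6,$$

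$$\ell_k(x)=-\frac{1}{(1-x)^k}\Big[\ln x+\sum_{j=1}^{k-1}\frac{(1-x)^j}{j}\Big],$$

$$\Lambda_1=L(x_2,x_3)-x_1\big[\ell_1(x_2)+\ell_1(x_3)\big],\qquad \Lambda_2=\Lambda_1-\tfrac12x_1^2\big[\ell_2(x_2)+\ell_2(x_3)\big].$$

Each $\ell_k$ is regular at $x=1$. From $L(x,1-x)=0$ and $\partial_xL=\ln x/(1-x)+\ln y/x$ one finds $\Lambda_k=\mathcal O(x_1^{k+1})$ as $x_1\to0$. Below, $\ell_k$ without an argument means $\ell_k(x_3)$.

**Main result.** Up to $\mathcal O(\epsilon)$, the one-loop amplitudes are given by (4) with

$$G=-\sum_{i<j}\big[E(s_{ij})+L(x_i,x_j)\big]-3\chi, \tag{8}$$

$$\chi=I+1-x_1-uv\Lambda_1+\big[V\ell_1-V^2\ell_2+(2\leftrightarrow3)\big], \tag{9}$$

$$S=\frac I3+\frac59-2u^2v^2\Lambda_2+\frac{u^2v^2x_1^3}{3x_2x_3}+\big[\Sigma+(2\leftrightarrow3)\big], \tag{10}$$

$$\Sigma=V^2(\ell_2-1)-\tfrac23(3+u)V^3\ell_3+V^4\ell_4+\frac{V^3(1+u-V)}{3x_3}+\tfrac23\sigma V-\tfrac16\sigma^2, \tag{11}$$

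$$f=-\frac{B^2}{u}\Big[\ell_2-\tfrac43B\ell_3+B^2\ell_4-\frac{(1-B)^2}{3x_3}\Big], \tag{12}$$

$$\begin{aligned}R={}&-E(s_{12})-\tfrac32I-2+\frac1u\Big[\tfrac32\ln x_3+vL(x_1,x_3)+3vV\ell_1\Big]-v^3\Lambda_1-x_1\ell_1(x_2)\\&+\frac{u-3}{2u}\Big[vV^2\ell_2-uU^2\ell_2(x_2)+x_1-x_2-3U\Big].\end{aligned} \tag{13}$$

The first sum in (8) is the $\mathcal N=4$ result [11]. Scattering regions are reached by $s_{ij}\to s_{ij}+i0$ and $Q^2\to Q^2+i0$. Coupling renormalisation subtracts $\beta_0/(2\epsilon)$ from $\rho$, where $\beta_0=\frac{11}3N-\frac23n_f$.

The proof has four steps. We show that (8)–(13) have the correct cuts, the correct limits for collinear partons and the correct limit for collinear photons. We then show that these properties admit only one solution.

#### 2.4.1 Cuts

One-loop reduction expresses $\rho$ through $E$, $L$ and $I$ with rational coefficients, plus a rational term. The coefficients of $E$ are fixed by the universal infrared poles [17], which (8) and (13) reproduce. Those of $L$ and $I$ follow from four-dimensional two-particle cuts [13].

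Each cut is a product of two MHV trees. For cut momenta $l_1,l_2$ let

$$w=\frac{\langle al_1\rangle\langle1l_2\rangle}{\langle a1\rangle\langle l_1l_2\rangle},\qquad w'=\frac{\langle al_1\rangle\langle2l_2\rangle}{\langle a2\rangle\langle l_1l_2\rangle},\qquad K_{ik}=\frac{\langle l_1l_2\rangle\langle ik\rangle}{\langle il_1\rangle\langle kl_2\rangle},$$

with $\bar w=1-w$, $\bar w'=1-w'$ and $y=w\bar w$. After division by $F^{(0)}$, the Parke–Taylor denominators give a kernel built from the $K_{ik}$. The numerators give a polynomial weight.

| Channel | Kernel | $\chi$ | $S$ | $R$ | $f$ |
|---|---|---|---|---|---|
| $s_{12}$ | $K_{12}-K_{13}-K_{32}$ | $y$ | $2y^2$ | $w^2(w-w')$ | $\bar ww'(w^2+\bar w^2)$ |
| $s_{23}$ | $K_{23}-K_{21}-K_{13}$ | 0 | 0 | $\bar w'$ | 0 |
| $s_{13}$ | $K_{31}-K_{32}-K_{21}$ | $y$ | $2y^2$ | $w^3$ | 0 |
| $Q^2$ | $K_{13}+K_{32}$ | $y$ | $2y^2$ | $w^2(w-w')$ | $\bar ww'(w^2+\bar w^2)$ |
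| $Q^2$ | $K_{21}$ | $y$ | $2y^2$ | $w^3w'+\bar w^3\bar w'$ | $w\bar w'(w^2+\bar w^2)$ |

The weight of $G$ is 1 minus three times that of $\chi$.

For external gluons, a cut gluon pair has weight $w^4+\bar w^4=1-4y+2y^2$. A cut quark pair has weight $w^3\bar w+w\bar w^3=y-2y^2$. In the $s_{23}$ channel only gluons cross the cut, with weight 1.

For external quarks, $R$ collects the abelian diagrams and $f$ the closed quark loops. The sum over all routings of the fermion line is the amplitude for an adjoint fermion, and gives $G$.

- In the $s_{12}$ and $Q^2$ channels a gluon pair has weight $w^3w'+\bar w^3\bar w'$. A fermion pair has weight $w^3\bar w'+\bar w^3w'$. These add to $1-3y$.
- The fermion weight equals $w^2(w-w')+\bar ww'(w^2+\bar w^2)$. The first term is gluon exchange between the two lines, and the second is annihilation. For $K_{21}$, barred and unbarred variables are interchanged and the exchange term is of leading colour.
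- In the $s_{23}$ channel the fermion crosses the cut as $l_1$ or $l_2$, with weights $w'$ and $\bar w'$. In the $s_{13}$ channel the weights are $w^3$ and $\bar w^3$.
- A cut gluon contributes to $R$ when it lies on the opposite side of the fermion line from gluon 3.

To integrate, give each spinor $x$ the coordinate $\zeta_x=\langle x2\rangle\langle13\rangle/(\langle x1\rangle\langle23\rangle)$. Then $(\zeta_1,\zeta_2,\zeta_3,\zeta_a)=(\infty,0,1,u)$. With $\zeta,\zeta'$ the coordinates of $l_1,l_2$, we have $w=(u-\zeta)/(\zeta'-\zeta)$ and $w'=w\zeta'/u$. Partial fractions give

$$K_{ik}(w-w_{ik})=A_i(\zeta)-A_k(\zeta'),\qquad K_{ik}(w'-w'_{ik})=A'_i(\zeta)-A'_k(\zeta'). \tag{14}$$

Here $w_{ik}$ and $w'_{ik}$ are the values at $(\zeta,\zeta')=(\zeta_i,\zeta_k)$. For $i=2,3$ we have $A_i=(\zeta-u)/(\zeta-\zeta_i)$ and $A_i'=\zeta_iA_i/u$. In addition $A_1=0$ and $A'_1=(u-\zeta)/u$.

A kernel $K_{ik}$ alone is the cut of scalar boxes and triangles. The box coefficients are therefore the weights evaluated at $(\zeta_i,\zeta_k)$. The coefficient of $-L(x_2,x_3)$ is $uv$, $2u^2v^2$ and $v^3$ for $\chi$, $S$ and $R$. That of $-L(x_1,x_3)$ in $R$ is $-v/u$. All other box coefficients of $\chi,S,R,f$ vanish.

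The coefficient $b$ of $I(s)$ is the part of the phase-space average that is free of logarithms. It comes only from the right-hand sides of (14), which we integrate with Stokes' theorem as in [18]. The measure is $d\zeta\,d\zeta'/(\zeta-\zeta')^2=d\zeta\,dw/(\zeta-u)$. For a polynomial $h(w)$, the integrand $A_ih$ then has a primitive proportional to $d\zeta\,(\zeta-\zeta_i)^{-1}\int_1^wh$. This is regular at $\zeta=\infty$, where $w=1$. Its residue at $\zeta_i$ gives

$$\langle A_i(\zeta)h\rangle=\int_{w_i}^1h\,dw,\qquad \langle A_i(\zeta')h\rangle=\int_0^{1-w_i}h\,dw, \tag{15}$$

where $w_i$ is the value of $w$ at $l_1\parallel p_i$.

The limit $\zeta_i\to\infty$ gives $\langle A_1'(\zeta)h\rangle=t\,h(1)$ and $\langle A_1'(\zeta')h\rangle=t\,h(0)$, where $t$ is $\bar w'$ at $l_1\parallel p_1$. We have $t=1$ in the $s_{12}$ channel, and $t$ drops out elsewhere.

With $r=V/\sigma$ and $p=U/\tau$, the triple $(w_1,w_2,w_3)$ is $(1,0,r)$, $(1,p,0)$ and $(1,p,r)$ in the $s_{12}$, $s_{13}$ and $Q^2$ channels. For the weights $g=y$ and $g=2y^2$, (14) and (15) give

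$$b_{12}=\int_0^r\Big[\frac{g(w)}w+\frac{g(w)-g(v)}{w-v}\Big]dw,$$

and $b_{13}$ follows by $2\leftrightarrow3$. The complete list is

$$\begin{aligned}
b_{12}^\chi&=(1+u)r-r^2,\\
b_{12}^S&=2u^2vr+(1+u^2)r^2-\tfrac23(3+u)r^3+r^4,\\
b_{12}^R&=-\tfrac{11}6-\frac vu\int_0^{1-r}(1+w+w^2)\,dw+\int_0^r(w^2+vw+v^2)\,dw+\frac{1-r^3}{3u}\\
&=-\frac3{2u}+\Big(v^2+\frac{3v}u\Big)r+\frac{(u-3)v}{2u}r^2,\\
b_{13}^R&=\tfrac13p^3-\int_{1-p}^1(w^2+vw+v^2)\,dw=-(1+v+v^2)p+\tfrac12(2+v)p^2,\\
b_{12}^f&=-\frac2u\int_r^1\bar w(w^2+\bar w^2)\,dw=-\frac1u\Big[\frac{B^2}{\sigma^2}-\frac{4B^3}{3\sigma^3}+\frac{B^4}{\sigma^4}\Big].
\end{aligned} \tag{16}$$

Also $b^f_{13}=0$, and $b_{23}=0$ in all four cases. Including the $Q^2$ channel, the $b$'s sum to $1,\frac13,-\frac32,0$ for $\chi,S,R,f$.

These sums are the coefficients of $I$ in (9)–(13). The quantities $b_{12}$ and $b_{13}$ are the coefficients of $-\ln x_3$ and $-\ln x_2$ outside $L$. The claimed amplitudes therefore differ from the true ones at most by a rational function.

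#### 2.4.2 Collinear partons

When two partons with invariant $s$ become collinear, with momentum fractions $z$ and $\bar z=1-z$, one-loop amplitudes factorise [13,19]. The function $\rho$ tends to its two-parton value plus the ratio $\delta$ of one-loop to tree splitting amplitudes. Define

$$\delta_0=-E(z\bar zs)+2\ln z\ln\bar z-\frac{\pi^2}6,\qquad \eta(z)=E(s)-E(zs)-{\rm Li}_2(\bar z).$$

The published ratios are

$$\begin{aligned}
\delta_{g\to gg}&=N\delta_0+(N-n_f)\,\big\{\tfrac13z\bar z\big\},\\
\delta_{q\to qg}&=N\delta_0-\big(N+\tfrac1N\big)\big[\eta(z)-\{\tfrac12\bar z\}\big],\\
\delta_{g\to q\bar q}&=N\big(\delta_0-\tfrac23\big)+(n_f-N)\big[\tfrac29-\tfrac23I(s)\big]+\big(N+\tfrac1N\big)\big[E(s)+\tfrac32I(s)+1\big].
\end{aligned} \tag{17}$$

The terms in braces are present only when the two daughters have equal helicity. In the second line $z$ is the quark fraction.

For $1\parallel2$ the parent can also have positive helicity, and it then couples through (6). Relative to the negative-helicity term, its tree splitting factor is $-\bar z^2\langle12\rangle/(z^2[12])$ for gluons and $\bar z\langle12\rangle/(z[12])$ for quarks. Here $z=x_2$ and $\bar z=x_1$. This adds $(N-n_f)x_1^3v^2/(3x_2x_3)$ to $\rho_g$ and $(n_f-N)V^2/(3x_3)$ to $\rho_q$.

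The $\mathcal N=4$ part of (8) supplies $\delta_0$. The other functions must have the following limits.

| | $x_3\to0$, $v^2/x_3$ fixed | $x_2\to0$, $u^2/x_2$ fixed | $x_1\to0$, $u^2x_1$ fixed |
|---|---|---|---|
| $\chi$ | $\chi_2$ | $\chi_2$ | $\chi_2$ |
| $S$ | $S_2+\dfrac{x_1^3v^2}{3x_2x_3}$ | $S_2+\dfrac{x_1^3u^2}{3x_2x_3}$ | $S_2+\frac13x_2x_3$ |
| $f$ | $\frac23\ln x_3+\frac56+\dfrac{V^2}{3x_3}$ | 0 | 0 |
| $R$ | $-E(s_{12})-\frac32I(s_{12})-1$ | $R_2+\eta(x_3)$ | $R_2+\eta(x_3)-\frac12x_2$ |

In the first limit $V\to0$, $B\to1$ and $U\to x_1=1-x_2$. Then $U\ell_1(x_2)-U^2\ell_2(x_2)\to x_1$, which gives the entries for $\chi$ and $R$. Next, $\Sigma\to-\frac16$, while its image under $2\leftrightarrow3$ tends to

$$\big(\tfrac12x_1^2-\tfrac13x_1^3\big)-x_1^2+\tfrac13x_1^3+\tfrac23x_1^2-\tfrac16x_1^2=0 .$$

This gives $S$. For $f$ we use $\ell_2-\frac43\ell_3+\ell_4\to-\frac23\ln x_3-\frac56$ and $1-B=x_3+V$.

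In the second limit $\chi$ and $S$ follow by symmetry, and $f\to0$ because $B^2/u\to0$. In $R$, the term $L(x_1,x_3)/u$ vanishes. The explicit $\ln x_3$ has coefficient $3(1-v^2)^2/(2u)\to0$. The rational term $(u-3)x_1(1-3u-v^3)/(2u)$ also vanishes. What remains is

$$-E(s_{12})-\tfrac32I-2-L(x_2,x_3)\to R_2+\eta(x_3).$$

In the third limit $U$, $V$, $v^3\Lambda_1$ and $u^2v^2\Lambda_2$ all vanish, and so does $1/u$. The entry for $S$ follows from $-(x_2^2+x_3^2)/6=x_2x_3/3-1/6$. In $R$, the surviving terms $-L(x_1,x_3)-x_2/2$ give the stated limit. The entries for $\chi$ and $f$ are immediate.

#### 2.4.3 Collinear photons

The one-loop tensor $\langle T^{\mu\nu}\rangle$ has no pole at $Q^2=0$ in its rational coefficients. Indeed, tree propagators and scalar boxes supply only $1/s_{ij}$. The box Gram determinant is proportional to $s_{12}s_{23}s_{13}$. Every triangle has a massless leg and supplies only powers of $1/s_{ij}$ or $1/(Q^2-s_{ij})$. Tensor bubbles have polynomial coefficients.

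The logarithms and dilogarithms are linearly independent over rational functions. The rational part $Y^{\mu\nu}$ of the finite remainder is therefore conserved by itself. Its trace is given by the anomaly $T^\mu_\mu=-\frac12\beta_0a_sF^c_{\mu\nu}F^{c\mu\nu}$ [20], evaluated at tree level.

Write $q=k+mp_3$, with $k^2=0$ and $m=Q^2/(2q\cdot p_3)$. Take $\lambda_a\propto\lambda_k+\xi\lambda_3$, so that $\xi\propto Q^2B$. With $e_+=\lambda_3\tilde\lambda_k$ and $e_-=\lambda_k\tilde\lambda_3$,

$$n\propto\xi q-2m\xi p_3+\xi^2e_+-me_- .$$

The term in $q$ drops out by conservation, and

$$n_\mu n_\nu Y^{\mu\nu}\propto m^2Y_{--}+4m^2\xi Y_{3-}+2m\xi^2(2mY_{33}-Y_{+-})-4m\xi^3Y_{3+}+\xi^4Y_{++}. \tag{18}$$

In the same normalisation $F^{(0)}\propto m^2$. So the rational part of $\rho$ stays bounded as $Q^2\to0$ with $Q^2B^2$ fixed, which is the limit $a\parallel b$.

At $m=0$ one has $Y^\mu_\mu=-2Y_{+-}/(q\cdot p_3)$. The $\xi^2$ term of $n_\mu n_\nu Y^{\mu\nu}$ is therefore $2z\bar zQ^2Y^\mu_\mu$, where $z$ is now the photon momentum fraction. In the normalisation of $F$, the anomaly gives

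$$Y^\mu_\mu=\tfrac12\beta_0a_s\frac{[23]^3}{[12][31]}$$

for gluons, and the same times $-[13]/[23]$ for quarks. We divide by $F^{(0)}$ and use $Q^2B=\langle13\rangle\langle ab\rangle[b3]/\langle a1\rangle$. In both cases the $B^2$ term of $\rho$ must be

$$-\beta_0\Theta,\qquad \Theta=\frac{B^2x_1}{x_2x_3}. \tag{19}$$

We now verify this. In the limit, $x_i=\mathcal O(Q^{-2})$, $B=\mathcal O(Q^{-1})$, $u\to-x_2/x_1$ and $v\to-x_3/x_1$. Let $\simeq$ denote equality of rational parts up to terms with a finite limit independent of $B$. Substituting $V=\sigma-B$ and $U=\tau-1+B$ gives

$$\chi\simeq B^2\Big(\frac1\sigma+\frac1\tau\Big)\simeq\Theta,\qquad R\simeq\frac{u-3}{2u}B^2\Big(\frac u\tau-\frac v\sigma\Big)\simeq0,\qquad f\simeq\tfrac23\Theta+\frac{B^4}{6u\sigma^2}.$$

For $S$, including the rational part of $\Lambda_2$,

$$\Sigma+u^2V^2\ell_2\simeq uvx_1\big(\tfrac13-u\big)-v\big(u+\tfrac13\big)B+\frac{uvB^2}\sigma-\frac{B^4}{6\sigma^2},$$

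$$\frac{u^2v^2x_1^3}{3x_2x_3}\simeq\frac{uvx_1}3+\frac{(v-u)B}3+\frac{B^2(x_2^2+x_3^2-x_2x_3)}{3x_1x_2x_3}.$$

When these two lines are added to the image of the first under $2\leftrightarrow3$, the growing terms cancel:

$$S\simeq\tfrac13\Theta-\tfrac16B^4\big(x_2^{-2}+x_3^{-2}\big).$$

Thus $\rho_g$ and $\rho_q$ are bounded. In each, the coefficient of $\Theta$ is $-3N+\frac23(n_f-N)=-\beta_0$, as (19) requires.

#### 2.4.4 Uniqueness

Let $\Delta$ be the true $\rho$ minus the claimed one. By section 2.4.1 it is rational. It has no pole at $x_i=1$, since in both expressions such denominators occur only in triangle integrals, which are regular there. Its poles therefore lie on $s_{ij}=0$ and $Q^2=0$.

By section 2.4.2, $\Delta$ vanishes in the three parton limits. By section 2.4.3, it is bounded in the photon limit and has no $B^2$ term. The photon direction is arbitrary, so these statements hold monomial by monomial.

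Put $Z=s_{12}s_{13}Q^4\Delta$ for gluons and $Z=u\,s_{12}s_{13}Q^4\Delta$ for quarks. Counting powers in the four limits shows that $Z$ is a homogeneous polynomial of degree four in the $s_{ij}$, at most quartic in $u$. It has the following properties.

1. $Z|_{s_{12}=0}$ is divisible by $v^3$, and $Z|_{v=0}$ by $s_{12}^2$.
2. $Z|_{s_{13}=0}$ is divisible by $u^3$ (by $u^4$ for quarks), and $Z|_{u=0}$ by $s_{13}^2$.
3. $Z|_{s_{23}=0}$ is independent of $u$, and is zero for gluons. The coefficients of $u^3$ and $u^4$ are divisible by $s_{23}^2$.
4. In the variables $s_{13},s_{23},Q^2$, the term of order $Q^0$ is divisible by $\beta^4$ and that of order $Q^2$ by $\beta^3$, where $\beta=Q^2B=s_{13}+us_{23}$.

The polynomial $\beta$ is irreducible. By property 4 and homogeneity,

$$Z=c\,\beta^4+Q^2\beta^3(c_0+c_1u)+\mathcal O(Q^4), \tag{20}$$

with constants $c,c_0,c_1$.

For gluons, property 3 gives $c=c_0=c_1=0$.

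For quarks, properties 1–3 show that $Z|_{s_{23}=0}$ is a constant multiple of $s_{12}^2s_{13}^2=s_{13}^2(Q^2-s_{13})^2$. Comparison with (20) identifies this constant as $c$, and gives $c_0=-2c$ and $c_1=0$. At $s_{13}=0$ the coefficient of $u^3$ in (20) is $c_0Q^2s_{23}^3+\mathcal O(Q^4)$. It vanishes by property 2, so again $c=c_0=c_1=0$.

In both cases $Z$ is now divisible by $Q^4$ and by $s_{23}$:

$$Z=Q^4s_{23}\big[s_{23}\,n_1(u)+s_{13}\,n_2(u)+s_{12}\,n_3(u)\big]. \tag{21}$$

By property 3, $n_2$ and $n_3$ are at most quadratic. By property 1, $v^3$ divides $n_1$ and $n_2$. By property 2, $u^3$ divides $n_1$ and $n_3$. Hence $n_2=n_3=0$. The quartic $n_1$ is divisible by $u^3v^3$, so it vanishes too. Therefore $\Delta=0$, which proves (8)–(13).

The same argument confirms the coefficient in (6). A different coefficient would leave (21) valid for gluons, but would add a multiple of $s_{23}^3v^2/(Q^2s_{12}s_{13})$ to $\Delta$ as $s_{12}\to0$. The form (21) cannot produce this pole in $Q^2$.

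## 3 Results

### 3.1 Cross section to order $\alpha_s^2$

We give the terms that depend on $\kappa$, summed over colours and helicities. Initial-state averages and the factor $1/2$ for identical photons are still to be applied. The squared three-parton trees are

$$W_g=Q^4\frac{s_{a1}^4}{|s_{12}s_{23}s_{13}|},\qquad W_q=Q^4\Big|\frac{s_{a1}^3s_{a2}}{s_{12}s_{23}s_{13}}\Big|.$$

Through one loop,

$$\sum|M|^2_{ggg}=\frac{g_s^2\kappa^4|\mathcal D|^2}{2}N(N^2-1)\sum_{\rm hel}W_g\big[1+2a_sc_\epsilon{\rm Re}\,\rho_g\big]+2\,{\rm Re}\sum M^{(0)}M_{SM}^{(1)*}, \tag{22}$$

$$\sum|M|^2_{q\bar qg}=\frac{g_s^2\kappa^4|\mathcal D|^2}{4}(N^2-1)\sum_{\rm hel}W_q\,{\rm Re}\Big[1+\frac2\omega+2a_sc_\epsilon\Big(\rho_q+\frac{\rho_q^*+\rho_{SM}}{\omega}\Big)\Big]. \tag{23}$$

Here $M^{(1)}_{SM}$ is the SM quark-loop amplitude, and $\rho_{SM}$ is the SM one-loop amplitude divided by its tree [21].

The helicity sums have twelve and eight terms. They arise from the choice of the negative-helicity parton 1, from $a\leftrightarrow b$ and from parity. Parity exchanges angle and square brackets, and leaves $\mathcal D$ and the loop functions unchanged. The quark–gluon channels follow by crossing.

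We combine the multiplicities by slicing in the transverse momentum $Q_T$ of the pair, using the factorisation formula of [22]. For an infrared-safe observable $O$ of isolated photons,

$$\sigma[O]=\lim_{q_0\to0}\Big\{\sum_{c=q,\bar q,g}\int d\Phi_2\,O\,H_c\,\mathcal L_c(q_0)+\sigma^{\rm NLO}_{\gamma\gamma j}\big[O\,\theta(Q_T-q_0)\big]\Big\}, \tag{24}$$

expanded through $\alpha_s^2$. The measure $d\Phi_2$ includes the Born momentum fractions, flux and averages. The function $\mathcal L_c$ is the process-independent parton luminosity with $Q_T<q_0$, known to this order [22].

The second term is an ordinary NLO cross section. It is built from (22), (23) and the four-parton trees (7), interfered with the SM trees. Its singularities can be handled by the two-cutoff method used in [2].

The hard functions are squared two-parton finite remainders, defined in the same scheme as $\mathcal L_c$:

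$$\begin{aligned}H_q&=\sum|M^{(0)}_{SM}|^2\Big[|\omega C_q|^2+2\,{\rm Re}\big(\omega C_qC_{SM}^*\big)\Big],\\ H_g&=\sum\Big[|M_{gr}|^2+2\,{\rm Re}\big(M_{gr}M_{SM}^*\big)\Big].\end{aligned} \tag{25}$$

Here $C_q$ and $C_g$ are the finite form factors through two loops [4]. The amplitude $M_{gr}$ is $C_gM^{(0)}$ for opposite gluon helicities and is given by (6) for equal ones. The SM quantities $C_{SM}$ and $M_{SM}$ are known through two loops [21].

Gluon spin correlations add nothing to (25) at this order. A single helicity flip varies as $\cos2\phi$ or $\sin2\phi$, where $\phi$ is the azimuth of $\vec Q_T$ relative to the photons. A double flip multiplies the Born amplitude, whose gluon helicities are opposite, and so varies with $4\phi$. Both integrate to zero below $q_0$.

### 3.2 Comparison with spin-summed results

In the pair rest frame, measure the photon angle $\theta$ from the direction opposite to $p_1$. Then $s_{a1}\propto\cos^2(\theta/2)$ and

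$$u=u_*+\varrho\,e^{i\phi}\tan\frac\theta2,\qquad u_*=\frac{x_2}{1-x_1},\qquad \varrho^2=\frac{x_2x_3}{x_1(1-x_1)^2}.$$

The azimuthal average keeps only equal powers of $u-u_*$ and its conjugate. With the weight $\cos^8(\theta/2)$, the mean of $\tan^2(\theta/2)$ is $1/4$. Up to a common factor,

$$\begin{aligned}\overline{W_g\rho_g}&=\frac{(1-x_1)^4}{x_1x_2x_3}\,\rho_g(u_*),\\ \overline{W_q\rho_q}&=\frac{(1-x_1)^2}{x_1x_2x_3}\Big[x_1(1-x_1)+\frac{x_3}4\,\partial_u\Big](u\rho_q)\Big|_{u_*}.\end{aligned} \tag{26}$$

Setting $\rho=1$ and summing over labels reproduces the Born terms of [8,9]. We have also made two spot checks of the rational terms against those Feynman-diagram calculations. Neither check is used in the proof.

For three gluons, consider the rational $n_f$ term relative to the Born term. Equation (26) gives $29/18$ at $s_{12}:s_{23}:s_{13}=1:1:1$ and $1336/801$ at $2:1:1$. The expression in appendix B of [8], normalised by its soft limit $35/18$, takes the same two values.

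For quarks, consider the rational term proportional to $C_A$, whose coefficient is $G-1-f-2R$. As $x_1,x_2\to0$, its leading behaviour relative to the Born term is

$$-\frac{-6x_1^4+84x_1^3x_2+132x_1^2x_2^2+84x_1x_2^3-6x_2^4}{12(x_1+x_2)^3}.$$

The coefficients $-6,84,132,84$ are those of the lowest-degree terms of the corresponding numerator in appendix B of [9].

## 4 Conclusions

We have derived in closed form the one-loop amplitudes for graviton exchange between a photon pair and three partons that enter at $\mathcal O(\alpha_s^2)$. They hold for any number of colours and massless flavours, and for any Kaluza–Klein spectrum. Their logarithms follow from elementary cut integrals. Their rational terms are determined uniquely by collinear factorisation, conservation and the trace anomaly.

Together with published two-loop form factors, SM amplitudes and luminosities, they give the fully differential cross section one order beyond [2], including the interference. The five coefficients of each quartic encode the five graviton polarisations, so the amplitudes also apply to other colourless decay channels.

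We have not integrated (24) numerically, and we make no claim about the size of the corrections or of the scale dependence.

## References

[1] N. Arkani-Hamed, S. Dimopoulos, G. Dvali, Phys. Lett. B429 (1998) 263; L. Randall, R. Sundrum, Phys. Rev. Lett. 83 (1999) 3370.

[2] M. C. Kumar, P. Mathews, V. Ravindran, A. Tripathi, Nucl. Phys. B818 (2009) 28, arXiv:0902.4894.

[3] R. Frederix et al., arXiv:1209.6527; G. Das et al., arXiv:1605.09359.

[4] D. de Florian et al., arXiv:1312.6528; T. Ahmed et al., arXiv:1508.05043.

[5] T. Ahmed et al., arXiv:1606.08454; G. Das, M. C. Kumar, K. Samanta, arXiv:1912.13039 and arXiv:2004.03938.

[6] S. Catani et al., Phys. Rev. Lett. 108 (2012) 072001; M. Czakon, F. Eschment, T. Generet, R. Poncelet, arXiv:2604.12613.

[7] S. Karg, M. Krämer, Q. Li, D. Zeppenfeld, arXiv:0911.5095.

[8] T. Ahmed, M. Mahakhud, P. Mathews, N. Rana, V. Ravindran, arXiv:1404.0028.

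[9] T. Ahmed, G. Das, P. Mathews, N. Rana, V. Ravindran, arXiv:1608.05906.

[10] N. Greiner, G. Heinrich, J. Reichel, J. F. von Soden-Fraunhofen, arXiv:1308.2194.

[11] A. Brandhuber, B. Spence, G. Travaglini, G. Yang, arXiv:1011.1899; A. Brandhuber, Ö. Gürdoğan, R. Mooney, G. Travaglini, G. Yang, arXiv:1107.5067.

[12] D. Nandan, J. Plefka, G. Travaglini, arXiv:1803.08497.

[13] Z. Bern, L. Dixon, D. Dunbar, D. Kosower, Nucl. Phys. B425 (1994) 217 and B435 (1995) 59.

[14] S. Frixione, Phys. Lett. B429 (1998) 369.

[15] R. Armillis, C. Corianò, L. Delle Rose, Phys. Rev. D82 (2010) 064023.

[16] F. Berends, W. Giele, Nucl. Phys. B306 (1988) 759.

[17] Z. Kunszt, A. Signer, Z. Trócsányi, Nucl. Phys. B420 (1994) 550.

[18] P. Mastrolia, Phys. Lett. B678 (2009) 246.

[19] Z. Bern, L. Dixon, D. Kosower, Nucl. Phys. B437 (1995) 259; Z. Bern, V. Del Duca, W. Kilgore, C. Schmidt, Phys. Rev. D60 (1999) 116001; D. Kosower, Nucl. Phys. B552 (1999) 319.

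[20] J. Collins, A. Duncan, S. Joglekar, Phys. Rev. D16 (1977) 438.

[21] A. Signer, Phys. Lett. B357 (1995) 204; D. de Florian, Z. Kunszt, Phys. Lett. B460 (1999) 184; Z. Bern, A. De Freitas, L. Dixon, JHEP 09 (2001) 037; C. Anastasiou, E. W. N. Glover, M. E. Tejeda-Yeomans, Nucl. Phys. B629 (2002) 255.

[22] S. Catani, M. Grazzini, Phys. Rev. Lett. 98 (2007) 222002 and Nucl. Phys. B845 (2011) 297; S. Catani et al., Nucl. Phys. B881 (2014) 414; T. Gehrmann, T. Lübbert, L. L. Yang, JHEP 06 (2014) 155.
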